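\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ts}{T^\ast_{t,k}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}

\begin{document}
\title{Model theory and automorphisms of Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
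In a Steiner system with parameters $2\le t<k$, blocks have $k$ points and any $t$ points lie in exactly one block. Let $M_{t,k}$ be the Fra\"{\i}ss\'e limit of the finite systems. We extend the results of Barbina and Casanovas on $M_{2,3}$ to all parameters: the theory of $M_{t,k}$ is the model completion of the theory of Steiner systems, it is not small, it is $\mathrm{TP}_2$ and $\mathrm{NSOP}_1$, and it eliminates hyperimaginaries and weakly eliminates imaginaries. We also prove that finite partial systems have the extension property for partial automorphisms (EPPA), for all $t$ and $k$. For $t=2$ and for $(t,k)=(3,4)$, finite Steiner systems have EPPA and $\Aut(M_{t,k})$ has ample generics. These last results do not extend to all parameters: ample generics fail when $k\le 2t-3$, and EPPA fails when $4k\le 5t-3$.
\end{abstract}

\section{Introduction and preliminaries}

Let $2\le t<k$ be integers. A \emph{Steiner system} with parameters $(t,k)$ consists of a set of points and a family of $k$-element sets of points, the \emph{blocks}, such that any $t$ points lie in exactly one block. The parameters $(2,3)$ give the Steiner triple systems. By a theorem of Keevash~\cite{Ke}, there are arbitrarily large finite systems for all parameters.

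Barbina and Casanovas~\cite{BC} proved that the Fra\"{\i}ss\'e limit of the finite Steiner triple systems is the prime model of the model completion of the theory of Steiner triple systems. They showed that this theory eliminates quantifiers in the language of quasigroups, is not small, is $\mathrm{TP}_2$ and $\mathrm{NSOP}_1$, and has elimination of hyperimaginaries and weak elimination of imaginaries. Other homogeneous triple systems are constructed in~\cite{HW}. For larger blocks, strongly minimal systems are studied in~\cite{BP} and free systems in~\cite{PQ}, and~\cite{HN} shows that the finite ordered systems form a Ramsey class.

This paper has two aims. The first is to remove the restriction on the parameters in~\cite{BC}. In Section~\ref{s:mc} we axiomatise the model completion $\Ts$ for arbitrary $t<k$ and describe its definable sets. Section~\ref{s:small} shows that $\Ts$ is not small, and Section~\ref{s:fr} that its prime model is the Fra\"{\i}ss\'e limit $M_{t,k}$ of the finite systems. After describing algebraic closure in Section~\ref{s:acl}, we prove an independence theorem in Section~\ref{s:am}. We classify $\Ts$ in Section~\ref{s:tp} and treat hyperimaginaries in Section~\ref{s:hyp}.

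The second aim is to strengthen the homogeneity of $M_{t,k}$. A class of finite systems has \emph{EPPA} if each member $A$ is contained in a member $B$ such that every isomorphism between subsystems of $A$ extends to an automorphism of $B$. For partial systems, closed substructures take the place of subsystems. Sections~\ref{s:ext} and~\ref{s:obs} contain the following results.
\begin{itemize}
\item Finite partial systems have EPPA for all $t<k$ (Theorem~\ref{t:partial}).
\item If $t=2$ or $(t,k)=(3,4)$, a finite partial system with a group action embeds equivariantly in a finite system (Theorem~\ref{t:equi}). Hence finite systems have EPPA, and $\Aut(M_{t,k})$ has ample generics and the small index property (Theorem~\ref{t:ample}).
\item If $k\le 2t-3$, equivariant embedding and ample generics both fail (Theorem~\ref{t:alt}). If there is a prime $p$ with $k-t+1<p\le (t-1)/2$, then finite systems do not have EPPA (Theorem~\ref{t:noeppa}).
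\end{itemize}
As far as we know, EPPA and ample generics are new even for the triple systems of~\cite{BC}. We do not decide these properties for systems with $t\ge 3$ and $k\ge 2t-2$, except when $(t,k)=(3,4)$.

EPPA for partial systems was left open in~\cite[Section~5.2]{EHN}, and the case of triple systems is posed in~\cite[Question~13.3]{HKN} and in~\cite{HK}. We derive it from the theorem of Auinger, Bitterlich and Otto on $F$-inverse covers~\cite{ABO}. Equivariant embedding of triple systems was studied by Cameron~\cite{Ca05}. For general $k$, Babai~\cite[Problem~2.7]{Ba} asked whether every finite group acts faithfully on a finite system with parameters $(2,k)$. Kantor~\cite{Ka} proved this for groups of odd order, and for groups of even order under arithmetic conditions on $k$ and the order. Theorem~\ref{t:equi} gives a positive answer in all cases.

On the model theoretic side, our axioms, the proof of primeness and the formula witnessing $\mathrm{TP}_2$ are adapted from~\cite{BC}. The use of algebraic independence follows the work of Conant and Kruckman on incidence structures~\cite{CK}. Bossut~\cite{Bo} gives a general framework for $\mathrm{NSOP}_1$ limits with free amalgamation. In that framework algebraic and definable closure agree, which is not the case in $\Ts$ when $k>t+1$.

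Throughout, $t$ and $k$ are fixed and $s=k-t$. The language has one $k$-ary relation $R$, which holds of the enumerations of blocks. Substructures are induced, and a homomorphism is a map that sends blocks to blocks.

\begin{defi}
A \textbf{partial system} is a set with a family of $k$-element blocks, any two of which share fewer than $t$ points. A $t$-set is \textbf{covered} if it lies in a block, and a \textbf{system} is a partial system in which every $t$-set is covered. A subset $A$ of a partial system $B$ is \textbf{closed}, written $A\le B$, if it contains every block that it meets in at least $t$ points.
\end{defi}

Any set with fewer than $t$ points is a system, including the empty set. The relation $\le$ is transitive. A substructure that is a system is closed, and the closed subsets of a system are exactly its subsystems. We put $\cl{X}_0=X$, and we let $\cl{X}_{n+1}$ be the union of $\cl{X}_n$ with all blocks that meet it in at least $t$ points. Then $\cl{X}=\bigcup_n\cl{X}_n$ is the least closed set containing $X$. Juxtaposition of sets denotes union.

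\begin{lemma}\label{l:glue}
Let $(A_i\mid i\in I)$ be partial systems. Suppose that for $i\ne j$ the set $A_i\cap A_j$ is closed in $A_i$ and in $A_j$, and inherits the same blocks from both. Then $\bigcup_i A_i$ is a partial system in which each $A_i$ is a closed substructure.
\end{lemma}
\begin{proof}
A block of $A_j$ with at least $t$ points in $A_i$ has those points in $A_i\cap A_j$. It is therefore contained in $A_i\cap A_j$ and is a block of $A_i$. All the assertions follow.
\end{proof}

\begin{lemma}\label{l:hom}
Let $A$ be a substructure of a partial system $B$, and suppose that every $t$-subset of $A$ is covered in $B$. Then an injective homomorphism $f$ from $B$ to a partial system restricts to an embedding of $A$.
\end{lemma}
\begin{proof}
Suppose that $X\subseteq A$ and $f(X)$ is a block. Some block $X'$ of $B$ has $t$ points in $X$. Then $f(X')=f(X)$, so $X=X'$.
\end{proof}

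For a partial system $A$, we form $A^+$ by adding, for each uncovered $t$-set $U$, new points $(U,1),\dots,(U,s)$ that make up a block together with $U$. This is a partial system, $A$ is a substructure of it, and it covers all $t$-subsets of $A$. A group acting on $A$ acts on $A^+$ by $g(U,i)=(gU,i)$. The union of the chain $A\subseteq A^+\subseteq A^{++}\subseteq\cdots$ is a system, the \emph{free completion} of $A$.

For finite completions we need a special case of the decomposition theorem for typical hypergraphs; see~\cite{Ke}, \cite{GKLO} or~\cite[Theorem~1.5]{Ke2}.

\begin{fact}\label{f:kee}
Given $m$, the following holds for all large $n$. Let $\mathcal H$ consist of all but at most $m$ of the $t$-subsets of an $n$-set. Suppose that for each $i<t$, the number of members of $\mathcal H$ containing any given $i$-set is divisible by $\binom{k-i}{t-i}$. Then $\mathcal H$ is the family of covered $t$-sets of some partial system.
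\end{fact}

The next lemma is a known consequence; compare~\cite{HN}.

\begin{lemma}\label{l:fin}
Every finite partial system embeds in a finite system. The class of systems and the class of finite systems both have the amalgamation and joint embedding properties.
\end{lemma}
\begin{proof}
Given a finite partial system $A$, place $A^+$ in a set of large size $n\equiv k \pmod{t!\,k!}$. For $i<t$ we have $\binom{n-i}{t-i}\equiv\binom{k-i}{t-i}\pmod{k!}$, so $\binom{k-i}{t-i}$ divides $\binom{n-i}{t-i}$. Deleting the $t$-subsets of a block lowers the number of $t$-sets through a given $i$-set by $0$ or $\binom{k-i}{t-i}$. Hence Fact~\ref{f:kee} applies to the $t$-sets not covered in $A^+$, and we obtain a finite system. By Lemma~\ref{l:hom}, it contains $A$ as a substructure.

To amalgamate two systems over a possibly empty subsystem, apply Lemma~\ref{l:glue} and take a free or finite completion.
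\end{proof}

\section{Model completion}\label{s:mc}

The theory $T_{t,k}$ of systems is $\forall\exists$. For a finite partial system $B$, let $\delta_B$ be the formula, with one variable for each point of $B$, which says that the variables are distinct and that $R$ holds on each block of $B$. Its realisations are the injective homomorphisms with domain $B$.

\begin{defi}
The set $\Delta$ consists of the sentences
$\forall\ov x\,(\delta_A(\ov x)\rightarrow\exists\ov y\,\delta_B(\ov x,\ov y))$,
where $B$ is a finite partial system and $A\le B$. We put $\Ts=T_{t,k}\cup\Delta$.
\end{defi}

\begin{theorem}\label{t:mc}
The models of $\Ts$ are the existentially closed systems. The theory $\Ts$ is complete and is the model completion of $T_{t,k}$.
\end{theorem}
\begin{proof}
Let $M$ be existentially closed, let $A\le B$, and let $\ov a\in M$ realise $\delta_A$. Identify $A$ with $\ov a$, and assume that $B\cap M=A$. A block of $B$ is either a block of $A$, and so of $M$, or has fewer than $t$ points in $M$. Hence $M\cup B$ is a partial system with $M$ as a substructure. Its free completion satisfies $\exists\ov y\,\delta_B(\ov a,\ov y)$, and so does $M$.

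Conversely, let $M\models\Ts$ be a subsystem of $N$, and let $X\subseteq N$ be finite. Put $B=\cl{X}_1$ and $A=B\cap M$. Then $A\le B$, so $\Delta$ gives an injective homomorphism $B\to M$ over $A$. By Lemma~\ref{l:hom} it embeds $X$ in $M$ over $X\cap M$. Thus $M$ is existentially closed in $N$.

It follows that $\Ts$ is the model companion of $T_{t,k}$. Amalgamation makes it the model completion, and joint embedding makes it complete \cite[Section~3.5]{ChK}.
\end{proof}

Let $\M$ be the monster model of $\Ts$. We record two consequences of Theorem~\ref{t:mc}.

\begin{remark}\label{r:mon}
(i) Every isomorphism between small subsystems of $\M$ is elementary. So $\ov a\equiv\ov b$ if and only if $\ov a\mapsto\ov b$ extends to an isomorphism $\cl{\ov a}\to\cl{\ov b}$.

(ii) If a small subsystem $C$ of $\M$ is a substructure of a small partial system $B$, then $B$ embeds in $\M$ over $C$. Indeed, the free completion of $B$ extends to a model of $\Ts$, and this model embeds in $\M$ over $C$.
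\end{remark}

Call a formula $\exists\ov y\,\delta_B(\ov x,\ov y)$ \emph{bounded} if $B$ is the closure of the points that correspond to $\ov x$.

\begin{prop}
Modulo $\Ts$, every formula is equivalent to a Boolean combination of equalities and bounded formulas.
\end{prop}
\begin{proof}
It suffices to show that tuples $\ov a,\ov b$ of distinct points which satisfy the same bounded formulas have the same type. For each $n$ there is an injective homomorphism $\cl{\ov a}_n\to\M$ sending $\ov a$ to $\ov b$. Its image lies in the finite set $\cl{\ov b}_n$. K\H{o}nig's lemma now gives an injective homomorphism $\cl{\ov a}\to\cl{\ov b}$ sending $\ov a$ to $\ov b$. This map is an embedding by Lemma~\ref{l:hom}. It is onto, because its image is a subsystem containing $\ov b$.
\end{proof}

When $k=t+1$, add a function symbol that sends $t$ distinct points to the remaining point of their block, and other $t$-tuples to their first entry. Bounded formulas then become quantifier-free. For $(t,k)=(2,3)$ this is the quantifier elimination of~\cite{BC}.

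\section{Smallness}\label{s:small}

We distinguish types by the growth of the sets $\cl{\ov a}_n$.

\begin{theorem}
There are $2^\omega$ complete types over $\emptyset$ in $t+1$ variables. In particular, $\Ts$ is not small.
\end{theorem}
\begin{proof}
Call a finite partial system \emph{unfinished} if it has more than $t$ points and is not a system. Let $A$ be unfinished and let $U\subseteq A$ be uncovered. In $A^+$ the point $(U,1)$ lies on only one block, so every $t$-set containing $(U,1)$ and a point of $A\smallsetminus U$ is uncovered. Thus $A^+$ is unfinished and strictly larger than $A$.

Iterating, we reach a stage with as many points as we like, one of which lies on only one block. This stage has at least two uncovered $t$-sets. So the next stage $C$ has two points $y_1,y_2$, each lying on only one block. As $C$ is large, there are disjoint $t$-sets $U_1\ni y_1$ and $U_2\ni y_2$ with $U_i$ not contained in the block through $y_i$. Both are uncovered.

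Let $C^-$ be obtained from $C^+$ by identifying $(U_1,1)$ with $(U_2,1)$. The two blocks concerned now share one point, and other intersections are unchanged. So $C^-$ is a partial system. It is unfinished, because the identified point lies on only two blocks and $C$ is large.

Start with a set $A_0$ of $t+1$ points and no blocks. We can apply the operation $+$ until we reach a stage $C$ as above, choose between $C^+$ and $C^-$, and repeat. Each of the $2^\omega$ sequences of choices gives a chain $(A_n\mid n<\omega)$ whose union is a system in which $\cl{A_0}_n=A_n$. Two different chains have stages of different sizes at the first place where they diverge. After embedding the unions in $\M$, we obtain $2^\omega$ types for the image of $A_0$.
\end{proof}

The number of variables is optimal, since any $t$ distinct points generate a single block.

\section{The Fra\"{\i}ss\'e limit}\label{s:fr}

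By Lemma~\ref{l:fin}, the usual construction gives a countable system $M_{t,k}$, unique up to isomorphism, with two properties. It is a union of a chain of finite subsystems. Moreover, if $A\subseteq M_{t,k}$ is a finite subsystem and $B\supseteq A$ is a finite system, then $B$ embeds in $M_{t,k}$ over $A$. By back-and-forth, every isomorphism between finite subsystems extends to an automorphism of $M_{t,k}$.

\begin{theorem}
$M_{t,k}$ is the prime model of $\Ts$.
\end{theorem}
\begin{proof}
Let $A\le B$ be finite partial systems and let $\ov a\in M_{t,k}$ realise $\delta_A$. The subsystem $C=\cl{\ov a}$ is finite. As in the proof of Theorem~\ref{t:mc}, we can attach $B$ along $\ov a$ to get a partial system $C\cup B$ with $C$ as a substructure. Embed it in a finite system, and embed that system in $M_{t,k}$ over $C$. This shows that $M_{t,k}\models\Delta$.

By Lemma~\ref{l:hom} and Remark~\ref{r:mon}, the type of an enumeration of a finite subsystem $C$ is isolated by $\delta_C$. Every finite tuple lies in such a subsystem. So $M_{t,k}$ is countable and atomic, hence prime.
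\end{proof}

\section{Algebraic closure and elimination of $\exists^\infty$}\label{s:acl}

From here to the end of Section~\ref{s:hyp}, we work in $\M$.

\begin{prop}
$\acl(A)=\cl{A}$ for every set $A$, and $\Ts$ eliminates $\exists^\infty$.
\end{prop}
\begin{proof}
Clearly $\cl{A}\subseteq\acl(A)$. If $b\notin\cl{A}$, glue infinitely many copies of $\cl{Ab}$ over $\cl{A}$ by Lemma~\ref{l:glue}. By Remark~\ref{r:mon}, this gives infinitely many conjugates of $b$ over $A$.

Now let $\varphi(x,\ov y)$ be a formula, which we may take to be existential. Suppose that $\varphi(b,\ov a)$ holds. Let $X$ consist of $b$, $\ov a$ and witnesses for the quantifiers, and put $B=\cl{X}_1$. Then $|B|\le m$ for some $m$ that depends only on $\varphi$. The closure $A$ of $\ov a$ inside $B$ is contained in $\cl{\ov a}_m$. If $b\notin A$, glue any finite number of copies of $B$ over $A$. By $\Delta$ and Lemma~\ref{l:hom}, the copies of $b$ give that many solutions of $\varphi(x,\ov a)$. So if $\varphi(x,\ov a)$ has finitely many solutions, they all lie in $\cl{\ov a}_m$, whose size is bounded independently of $\ov a$.
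\end{proof}

Every permutation of a block is elementary. Therefore $\acl\ne\dcl$ when $k>t+1$.

\section{Amalgamation}\label{s:am}

We write $A\perp_C B$ if $\cl{AC}\cap\cl{BC}=\cl{C}$. This relation is invariant, symmetric and monotone.

\begin{prop}\label{p:ind}
Let $E$ be closed.
\begin{enumerate}
\item For all $A$ and $B$ there is $A'\equiv_E A$ with $A'\perp_E B$.
\item Suppose that $A_0\equiv_E A_1$, $A_0\perp_E B_0$, $A_1\perp_E B_1$ and $B_0\perp_E B_1$. Then there is $A\perp_E B_0B_1$ such that $A\equiv_{EB_i}A_i$ for $i=0,1$.
\end{enumerate}
\end{prop}
\begin{proof}
For 1, glue a copy of $\cl{AE}$ to $\cl{BE}$ over $E$, and apply Remark~\ref{r:mon}.

For 2, we may assume that $A_i$ and $B_i$ are closed and contain $E$. Since $A_i\cap B_i=B_0\cap B_1=E$, we can choose abstract copies $D_i$ of $\cl{A_iB_i}$ over $B_i$ in which $A_0$ and $A_1$ become the same enumerated system $A$, with
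\[
D_0\cap D_1=A,\qquad D_i\cap\cl{B_0B_1}=B_i\quad(i=0,1).
\]
These three intersections are systems, hence closed. By Lemma~\ref{l:glue}, $D_0\cup D_1\cup\cl{B_0B_1}$ is a partial system containing all three pieces as substructures. Embed it in $\M$ over $\cl{B_0B_1}$. The image of $A$ is closed and meets $\cl{B_0B_1}$ in $E$. It has the required types by Remark~\ref{r:mon}(i).
\end{proof}

\section{$\mathrm{TP}_2$ and $\mathrm{NSOP}_1$}\label{s:tp}

A formula $\varphi(\ov x;\ov y)$ has $\mathrm{TP}_2$ if there are parameters $(\ov a_{ij}\mid i,j<\omega)$ and $r<\omega$ such that each row $\{\varphi(\ov x;\ov a_{ij})\mid j<\omega\}$ is $r$-inconsistent, while $\{\varphi(\ov x;\ov a_{if(i)})\mid i<\omega\}$ is consistent for all $f\in\omega^\omega$.

\begin{theorem}
$\Ts$ is $\mathrm{TP}_2$.
\end{theorem}
\begin{proof}
Let $\ov e$ be a tuple of length $t-2$. Let $\lambda(u,v,w)$ say that the entries of $\ov e,u,v,w$ are distinct and lie in a common block. Put
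\[
\varphi(x;a,b,c,\ov e)\ =\ \exists u\,w\,\bigl(\lambda(a,x,u)\wedge\lambda(b,u,w)\wedge\lambda(c,w,x)\bigr).
\]
Given $x,a,b,\ov e$, there are at most $s$ choices for $u$, then at most $s$ for $w$, and then at most $s$ for $c$. So any $s^3+1$ instances with the same $a,b,\ov e$ and different $c$ are inconsistent.

Take distinct points $a_i,b_i,c_{ij},d_f,u_{if},w_{if}$ outside $\ov e$, for $i,j<\omega$ and $f\in\omega^\omega$. Any two of the triples
\[
\{a_i,d_f,u_{if}\},\qquad\{b_i,u_{if},w_{if}\},\qquad\{c_{if(i)},w_{if},d_f\}
\]
share at most one point. Turn each triple into a block by adding $\ov e$ and $s-1$ points used nowhere else. The result is a partial system, which we embed in $\M$. Then $d_f$ satisfies $\varphi(x;a_i,b_i,c_{if(i)},\ov e)$ for all $i$.
\end{proof}

\begin{fact}[{\cite[Proposition~5.8]{CR}}]
A theory is $\mathrm{NSOP}_1$ if it has an invariant ternary relation $\perp$ with the following properties over every model $M$: symmetry; monotonicity; $\ov a\perp_M M$ for all $\ov a$; the conclusion of Proposition~\ref{p:ind}(2) with $E=M$; and strong finite character. The last means that if $\ov a\not\perp_M\ov b$, then some formula in $\tp(\ov a/M\ov b)$ has no realisation $\ov a'$ with $\ov a'\perp_M\ov b$.
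\end{fact}

\begin{theorem}
$\Ts$ is $\mathrm{NSOP}_1$.
\end{theorem}
\begin{proof}
Only strong finite character remains to be checked. Let $c\in(\cl{M\ov a}\cap\cl{M\ov b})\smallsetminus M$. Choose a formula $\theta(z,\ov x)$ over $M$ such that $\theta(c,\ov a)$ holds and $\theta(z,\ov a')$ has finitely many solutions for every $\ov a'$. Let $\chi(z)$ isolate the algebraic type $\tp(c/M\ov b)$, so that all its solutions lie in $\cl{M\ov b}\smallsetminus M$. Then $\exists z\,(\theta(z,\ov x)\wedge\chi(z))$ is as required.
\end{proof}

\section{Hyperimaginaries and imaginaries}\label{s:hyp}

A hyperimaginary $e$ is eliminable if there is a set $C$ of points with $e\in\dcl(C)$ and $C\subseteq\bdd(e)$ \cite[Lemma~18.6]{Cas}. For imaginaries, the existence of such a set gives weak elimination. We find $C$ by the familiar argument from the independence theorem; compare~\cite{CK}.

\begin{theorem}
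$\Ts$ has elimination of hyperimaginaries and weak elimination of imaginaries.
\end{theorem}
\begin{proof}
Let $e=\ov a_E$, where $E$ is type-definable over $\emptyset$. After adding coordinates that $E$ ignores, we may assume that $\ov a$ enumerates a closed set. Let $C$ be the set of entries of $\ov a$ whose orbit under $\Aut(\M/e)$ is finite. Then $C$ is closed and $C\subseteq\bdd(e)$.

For finite $C_0\subseteq C$, the group $\Aut(\M/eC_0)$ has finite index in $\Aut(\M/e)$, so every point of $\ov a\smallsetminus C$ has an infinite orbit under it. By Neumann's separation lemma \cite[Theorem~6.2]{Ca99}, this group moves any finite part of $\ov a\smallsetminus C$ off any finite part of $\ov a$. By compactness there is $\ov a'\equiv_C\ov a$ with $E(\ov a,\ov a')$ and $\ov a'\perp_C\ov a$.

Let $\ov b_0\perp_C\ov b_1$ be realisations of $\tp(\ov a/C)$, and choose $\ov b_i'$ with $\ov b_i\ov b_i'\equiv_C\ov a\,\ov a'$. Proposition~\ref{p:ind}(2) gives $\ov d$ with $\ov d\equiv_{C\ov b_i}\ov b_i'$ for $i=0,1$. Then $\ov d$ is $E$-equivalent to both $\ov b_0$ and $\ov b_1$, so $E(\ov b_0,\ov b_1)$. For two arbitrary realisations of $\tp(\ov a/C)$, Proposition~\ref{p:ind}(1) gives a third that is independent from both. Hence all realisations are $E$-equivalent, and $e\in\dcl(C)$.
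\end{proof}

\section{Extension of automorphisms}\label{s:ext}

We first extend partial automorphisms inside a finite partial system, and then complete that system without losing its symmetry. Recall that an inverse monoid has a natural partial order, which is inclusion in the case of partial bijections. It is compatible with products and inverses, and homomorphisms preserve it.

\begin{fact}[\cite{ABO}]\label{f:abo}
Every finite inverse monoid $I$ is the image, under a homomorphism $\pi$, of a finite inverse monoid $S$ in which every class of the least group congruence $\sigma$ has a greatest element.
\end{fact}

The proof below uses the standard globalisation of a partial group action~\cite{KL}. For the relation between inverse monoids and EPPA for relational structures, see~\cite{ABO2}.

\begin{theorem}\label{t:partial}
For every finite partial system $A$ there is a finite partial system $B$ with $A\le B$ such that every isomorphism between closed substructures of $A$ extends to an automorphism of $B$.
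\end{theorem}
\begin{proof}
The isomorphisms between closed substructures of $A$ form a finite inverse monoid $I$. Take $S$ and $\pi$ as in Fact~\ref{f:abo}, and let $G$ be the finite group $S/\sigma$. For $g\in G$, let $\theta_g\in I$ be the image under $\pi$ of the greatest element of the class $g$. Then
\[
\theta_1=\mathrm{id}_A,\qquad\theta_{g^{-1}}=\theta_g^{-1},\qquad\theta_g\theta_h\subseteq\theta_{gh},
\]
and every member of $I$ is contained in some $\theta_g$.

Put $(g,a)\sim(h,b)$ if $\theta_{h^{-1}g}(a)=b$. By the three displayed properties, this is an equivalence relation on $G\times A$. Let $B$ be the set of classes $[g,a]$. For each $g$ the map $a\mapsto[g,a]$ is injective, and we give its image $A_g$ the blocks copied from $A$. The intersection $A_g\cap A_h$ corresponds to the domain of $\theta_{h^{-1}g}$ in $A_g$, and to its range in $A_h$. So it is closed in both and inherits the same blocks from both. By Lemma~\ref{l:glue}, $B$ is a partial system, and $A_1\le B$. Identify $A$ with $A_1$.

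The group $G$ acts on $B$ by the automorphisms $g[h,a]=[gh,a]$. If $a$ is in the domain of $\theta_g$, then $g[1,a]=[g,a]=[1,\theta_g(a)]$. So $g$ extends $\theta_g$.
\end{proof}

For the second step we need Wilson's theorem on cyclotomic classes.

\begin{fact}[{\cite[Theorem~3]{Wi}}]\label{f:wil}
Given $k$ and $e$, the following holds for all large primes $q\equiv1\pmod e$. For any cosets $C_{ij}$ $(1\le i<j\le k)$ of the subgroup of index $e$ in $\F_q^\times$, there are $a_1,\dots,a_k\in\F_q$ with $a_j-a_i\in C_{ij}$ whenever $i<j$.
\end{fact}

Like Kantor~\cite{Ka}, we work in a permutation module over a prime field and fill lines with Wilson's difference families. The obstacles are the prescribed blocks and the lines on which the group acts nontrivially. Steps 1 and 2 below deal with them, using blocks that do not lie on a line.

\begin{theorem}\label{t:equi}
Assume that $t=2$ or $(t,k)=(3,4)$. If a finite group $G$ acts on a finite partial system $A$, then $A$ embeds $G$-equivariantly in a finite system on which $G$ acts.
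\end{theorem}
\begin{proof}
By Lemma~\ref{l:hom}, we may replace $A$ with $A^+$ and look only for an equivariant injective homomorphism.

Suppose first that $(t,k)=(3,4)$. As is well known, systems then correspond to symmetric ternary operations $\mu$ satisfying $\mu(x,x,y)=y$ and $\mu(x,y,\mu(x,y,z))=z$. The blocks are the sets $\{x,y,z,\mu(x,y,z)\}$ with $x,y,z$ distinct. So direct powers of systems are systems. Take an embedding $\iota$ of $A$ in a finite system $Z$, and let $G$ act on $Z^G$ by $(gu)(h)=u(hg)$. Then $a\mapsto(\iota(ha))_{h\in G}$ is an equivariant injective homomorphism.

Now let $t=2$. Put $m=\binom k2$ and $N=2m|G|$. By Dirichlet's theorem, choose a prime $q\equiv1+N\pmod{N^2}$ such that $q>4k|G|$ and Fact~\ref{f:wil} holds for $e=N/2$. The subgroup $H$ of index $N$ in $\F_q^\times$ has order coprime to $N$. In particular $-1\notin H$. We call the $N/2$ cosets of $H\cup-H$ \emph{classes}.

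Let $V_0$ be the $\F_q$-vector space with basis the disjoint union of $A$ and $G$. The group $G$ permutes this basis, acting on itself by left multiplication. Let $V=V_0\oplus W$, where $G$ acts trivially on $W$ and $\dim W=(k-2)|V_0|$. A \emph{line} is a one-dimensional subspace.

We construct a $G$-invariant family $\mathcal B$ of $k$-subsets of $V$ such that every nonzero vector \emph{occurs} exactly once as a difference $x-y$ with $x,y\in B\in\mathcal B$. The translates of the members of $\mathcal B$ are then the blocks of a $G$-invariant system on $V$. The family will contain the blocks of $A$, so the inclusion $A\subseteq V$ is the required map.

\medskip\noindent\emph{Step 1: the blocks of $A$.}
Let $C$ be a set of representatives for $\F_q^\times/\{\pm1\}$, with $1\in C$. Put into $\mathcal B$ the sets $cB$, for $c\in C$ and $B$ a block of $A$. This family is $G$-invariant. Its differences are the nonzero vectors on the lines $\F_q(a-b)$, where $\{a,b\}$ is covered in $A$. Each of these vectors occurs once, since distinct pairs give distinct lines.

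\medskip\noindent\emph{Step 2: the other lines of $V_0$.}
Choose one line $\ell=\F_qw$ from each $G$-orbit of lines of $V_0$ not used in Step 1. Choose vectors $z_{\ell,1},\dots,z_{\ell,k-2}\in W$ for each such $\ell$, with all these vectors linearly independent.

Fix $\ell$, let $G_\ell$ be its stabiliser, and put $K=\{g\in G\mid gw=\pm w\}$. Let $D\le\F_q^\times$ be generated by $-1$ and the scalars by which $G_\ell$ acts on $\ell$. Then $G_\ell/K\cong D/\{\pm1\}$, and $|D|$ divides $2|G|$. So $D\cap H=1$, and $\F_q^\times/D$ has a set of representatives $C_\ell$ that is a union of $N/|D|$ cosets of $H$. The sets $C_\ell$ and $-C_\ell$ are disjoint, and their union consists of $N/|D|$ classes. Note that $m$ divides $N/|D|$.

We claim that there is $r\in V_0$, fixed by $K$, such that for all $g\notin K$
\begin{equation}\label{e:r}
gr\ne r\quad\text{and}\quad g(ir+\varepsilon w)\ne ir+\varepsilon'w\qquad(1\le i\le k-2,\ \ \varepsilon,\varepsilon'=\pm1).
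\end{equation}
For $g\notin K$, the linear map $r\mapsto gr-r$ is nonzero on the space of $K$-fixed vectors, because $g$ moves the sum of the basis vectors in $K$. So each condition in~\eqref{e:r} excludes at most a fraction $1/q$ of that space. There are at most $4k|G|<q$ conditions, and the claim follows.

Put $f_i=ir+z_{\ell,i}$ and $B_\ell=\{w,-w,f_1,\dots,f_{k-2}\}$. The setwise stabiliser of $B_\ell$ is $K$. Add to $\mathcal B$ the $G$-invariant family
\[
\{c\cdot gB_\ell\mid c\in C_\ell,\ gK\in G/K\}.
\]
Its differences inside $V_0$ are the vectors $\pm2c\cdot gw$. Since $G_\ell/K\cong D/\{\pm1\}$, each nonzero vector on a line in the orbit of $\ell$ occurs once.

Each remaining unordered pair of points of $gB_\ell$ gives, up to sign, a difference
\[
y=g(f_i\pm w)\qquad\text{or}\qquad y=g(f_i-f_j)\quad(i<j).
\]
We check that the line $\F_qy$ determines $\ell$, the set $gB_\ell$ and the pair. The $W$-component of $y$ is $z_{\ell,i}$ or $z_{\ell,i}-z_{\ell,j}$. So two such vectors on the same line have the same $\ell$ and the same indices, and they are equal. If they come from $g$ and $g'$, then $g'^{-1}g\in K$ by~\eqref{e:r}, and so $gB_\ell=g'B_\ell$. The pairs also agree, since $w\ne-w$. Consequently, the differences produced on the line $\F_qy$ are exactly the vectors $\pm cy$ with $c\in C_\ell$, and each occurs once.

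\medskip\noindent\emph{Step 3: the lines outside $V_0$.}
Choose one line $\F_qy$ from each $G$-orbit of lines not contained in $V_0$, taking $y$ as in Step 2 if the line appears there. The stabiliser of the line fixes the nonzero $W$-component of $y$, so it fixes the line pointwise.

The scalars $c\ne0$ for which $cy$ has not yet occurred form a union of $N/2$ or $N/2-N/|D|$ classes. Both numbers are multiples of $m$. Split these classes into groups of $m$. For each group, Fact~\ref{f:wil} gives $a_1,\dots,a_k$ whose differences $a_j-a_i$ $(i<j)$ represent its $m$ classes. Add to $\mathcal B$ the sets $\{ha_1y,\dots,ha_ky\}$ for $h\in H$. Now every nonzero vector on the line occurs once. Finally, add the $G$-images of these sets. This creates no repetitions, because the stabiliser of the line acts trivially on it and the families of Steps 1 and 2 are $G$-invariant.
\end{proof}

Taking $A=G$ with no blocks, we obtain the answer to Babai's problem.

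\begin{cor}
For every $k\ge3$, every finite group acts faithfully on some finite Steiner system with parameters $(2,k)$.
\end{cor}

A Polish group $\Gamma$ has \emph{ample generics} if, for each $n$, some orbit of the diagonal conjugation action on $\Gamma^n$ is comeagre. This implies the \emph{small index property}, that every subgroup of index less than $2^{\omega}$ is open~\cite{KR}. The passage from EPPA to ample generics below follows~\cite{HHLS}.

\begin{theorem}\label{t:ample}
If $t=2$ or $(t,k)=(3,4)$, then the finite systems have EPPA, and $\Aut(M_{t,k})$ has ample generics and the small index property.
\end{theorem}
\begin{proof}
For EPPA, apply Theorem~\ref{t:partial}, and then apply Theorem~\ref{t:equi} to $B$ and $\Aut(B)$.

Write $M=M_{t,k}$, and call a finite system with $n$ distinguished automorphisms an \emph{$n$-system}. Two $n$-systems can be amalgamated over a common invariant subsystem on which their automorphisms agree: glue them by Lemma~\ref{l:glue}, and apply Theorem~\ref{t:equi} to the group generated by the glued automorphisms.

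Call $\ov g\in\Aut(M)^n$ \emph{rich} if the following conditions hold.
\begin{enumerate}
\item[(a)] Each finite subset of $M$ lies in a finite $\ov g$-invariant subsystem.
\item[(b)] If $A\subseteq M$ is a finite subsystem and $(B,\ov h)$ is an $n$-system extending $(A,\ov g|_A)$, then $(B,\ov h)$ embeds in $(M,\ov g)$ over $A$.
\end{enumerate}
By back-and-forth, starting from the empty subsystem, any two rich tuples are conjugate. Conditions (a) and (b) amount to countably many open conditions on $\ov g$, so it suffices to show that each is dense.

Let $\mathcal U\subseteq\Aut(M)^n$ be open, with $\ov g\in\mathcal U$. Let $X$ be any finite subsystem so large that every tuple agreeing with $\ov g$ on $X$ is in $\mathcal U$. Apply EPPA to $\cl{X\cup g_1X\cup\dots\cup g_nX}$, and embed the result in $M$ over this subsystem. We obtain an $n$-system $(C,\ov p)$ with $X\subseteq C\subseteq M$, all of whose extensions to $M$ lie in $\mathcal U$. Such extensions exist by homogeneity, which proves density for (a).

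For an instance $A,(B,\ov h)$ of (b), take $X\supseteq A$. If $\ov p$ and $\ov h$ disagree on $A$, every extension of $\ov p$ satisfies the instance vacuously. Otherwise, amalgamate $(C,\ov p)$ and $(B,\ov h)$ over $A$, embed the amalgam in $M$ over $C$, and extend its automorphisms to $M$.
\end{proof}

\section{Obstructions}\label{s:obs}

Free completions are equivariant for all parameters, and one might expect the same of suitable finite completions. The following congruence shows that this is false.

\begin{lemma}\label{l:count}
Let $K$ be a group of automorphisms of a finite system $Y$, and suppose that $K$ has no proper subgroup of index at most $s$. Let $f$ be the number of points fixed by $K$. If a $K$-invariant $(t-1)$-set $P$ contains exactly $j$ fixed points, then $f\equiv j\pmod{s+1}$.
\end{lemma}
\begin{proof}
The blocks through $P$ partition $Y\smallsetminus P$ into sets of size $s+1$, and $K$ permutes these sets. A set that contains a fixed point is invariant. Its other $s$ points lie in orbits of size at most $s$, so they are fixed too.
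\end{proof}

\begin{theorem}\label{t:alt}
Assume that $k\le2t-3$, and put $n=s+2$. No group of automorphisms of a finite system fixes $t-1$ points and induces $\Alt(n)$ on an invariant set of $n$ points. Hence the conclusion of Theorem~\ref{t:equi} fails, even for a partial system without blocks. Moreover, $\Aut(M_{t,k})$ does not have ample generics.
\end{theorem}
\begin{proof}
Note that $3\le n\le t-1$. Suppose that $K$ fixes a $(t-1)$-set $P$ pointwise and induces $\Alt(n)$ on $O$, and take $K$ minimal with these properties. The group $\Alt(n)$ has no proper subgroup of index at most $n-2=s$. So a subgroup of $K$ of index at most $s$ still induces $\Alt(n)$, and by minimality it equals $K$. Apply Lemma~\ref{l:count} to $P$, and to the union of $O$ with $t-1-n$ points of $P$. We get $n\equiv0\pmod{s+1}$, which is false.

The failure of equivariant embedding follows by letting $\Alt(n)$ act on $n+t-1$ points, with $t-1$ of them fixed.

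For the last assertion, choose an $n$-set and a $(t-1)$-set in $M_{t,k}$. Both are subsystems, since they have fewer than $t$ points. By homogeneity, the pairs of automorphisms that act on the first set as two given generators of $\Alt(n)$ form a nonempty open set. So do the pairs that fix the second set pointwise. A comeagre conjugacy class of pairs would meet both open sets. A pair in this class then generates a group that induces $\Alt(n)$ on some set $O$ and fixes some $(t-1)$-set $P$ pointwise. The system $\cl{O\cup P}$ is finite and invariant, contradicting the first assertion.
\end{proof}

\begin{cor}
The group $\Aut(M_{t,t+1})$ has ample generics if and only if $t\le3$.
\end{cor}

The configuration in Theorem~\ref{t:alt} does not lie in any finite system, so it does not refute EPPA. For that we use a permutation of a single block.

\begin{theorem}\label{t:noeppa}
Let $p$ be a prime with $s+1<p\le(t-1)/2$. In a finite system with more than $t+p$ points, no automorphism acts on a block as a $p$-cycle. Hence the finite systems do not have EPPA. In particular, EPPA fails whenever $4k\le5t-3$.
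\end{theorem}
\begin{proof}
Suppose that an automorphism of a finite system $Y$ acts on a block as a $p$-cycle, fixing its other $k-p$ points. Its order is divisible by $p$, so some power $h$ has order $p$. Let $f$ be the number of fixed points of $h$. Then $f\ge k-p>t-1-p$.

Since $p>s$, Lemma~\ref{l:count} applies to the group generated by $h$. One $p$-cycle of $h$ and $t-1-p$ fixed points form an invariant set, so $f\equiv t-1-p\pmod{s+1}$. As $s+1$ does not divide $p$, no invariant $(t-1)$-set has exactly $t-1$ or exactly $t-1-2p$ fixed points. The first restriction gives $f\le t-2$. The second shows that $h$ has only one $p$-cycle. Thus $|Y|\le t-2+p$.

Now let $A$ be a finite system with more than $t+p$ points. A $p$-cycle on a block of $A$ is an automorphism of a subsystem, and it extends to no automorphism of a finite system containing $A$. Finally, $4k\le5t-3$ means that $t\ge4s+3$, and Bertrand's postulate then gives a prime $p$ with $s+1<p\le2s+1\le(t-1)/2$.
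\end{proof}

We know of no obstruction when $k\ge2t-2$, and it is natural to ask whether Theorem~\ref{t:equi} holds throughout this range. The first case we leave open is $(t,k)=(3,5)$. The proof of Theorem~\ref{t:ample} uses only Theorem~\ref{t:partial} and equivariant embedding, so a positive answer would show that $\Aut(M_{t,k})$ has ample generics exactly when $k\ge2t-2$. We also leave EPPA open for the parameters with $k\le2t-3$ that Theorem~\ref{t:noeppa} does not cover.

\end{document}
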